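\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Part #1: #2}\par\nopagebreak\noindent\ignorespaces}

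\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Yurinskii's Coupling after Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A normalized sum of $n$ bounded random vectors cannot in general be coupled to
a Gaussian vector in $\ell_\infty$-norm once the dimension $d$ reaches $n$. We
show that this obstruction disappears when closeness is required only on the
coordinates which a procedure uses, even if these are chosen after seeing the
data. For any data-dependent set of $s$ coordinates, there is a Gaussian vector
with the correct $d\times d$ covariance matrix which approximates the sum
uniformly on that set, provided that $s=o(n)$ up to a power of $\log(nd)$. More
generally, Gaussian approximation holds in the Prokhorov sense over unions of
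$e^s$ rectangles. The condition on $s$ is optimal up to logarithms, the
dimension may be exponential in a power of $n$, and the covariance may be
singular. The results cover independent data, strongly mixing data, and
approximate martingales with stable conditional variances. For independent data
we also validate the multiplier bootstrap and, for well-conditioned
covariances, identify the optimal Euclidean error as $s/\sqrt n$ up to
logarithms. We give applications to the Lasso and to regression trees built
without sample splitting.
\end{abstract}

\section{Introduction}

Let $S$ be a sum of $n$ zero-mean random vectors in $\R^d$. The coupling of
\citet{yur} produces a Gaussian vector $T$ with the same covariance for which
$\|S-T\|$ is small. Every Lipschitz statistic of $S$ can then be studied in a
Gaussian model, which is why the method is so widely used in nonparametric
inference. \citet{li} and \citet{cmu} extended it to martingales, the latter in
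every $\ell_p$-norm and with no eigenvalue conditions, and \citet{cmu2}
developed higher-order and bootstrap versions.

These results need the dimension to be small. For summands with entries bounded
by $n^{-1/2}$, the $\ell_\infty$ bound of \citet{cmu} vanishes when $d^2=o(n)$,
up to logarithms, as do the Euclidean bounds of \citet{zhai} and \citet{emz}.
No method can go beyond $d=o(n)$; see Proposition~\ref{pro:lower}. A separate
theory, initiated by \citet{cck13}, allows $d$ to be exponential in a power of
$n$, but it concerns special statistics such as the largest coordinate. Many
procedures fall between the two. Thresholding, subset selection, the Lasso and
regression trees search through far more than $n$ coordinates, retain a growing
number of them, and then use those jointly.

This paper gives a coupling for such procedures. It has four features.
\begin{enumerate}[label=(\roman*),leftmargin=*]
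\item The approximation holds on a set of $s$ coordinates which may
  \emph{depend on the data in any way}. More generally it reproduces any
  data-dependent rectangle drawn from a list of length $e^s$.
\item The ambient dimension enters only \emph{logarithmically}, and the
  covariance matrix may be singular.
\item It requires only $s=o(n)$ up to logarithms, and this range is
  \emph{optimal}.
\item It applies to \emph{martingales} with stable conditional variances, and
  hence to mixing sequences.
\end{enumerate}
For example, suppose the summands are independent with entries bounded by
$n^{-1/2}$, and let $\hat J$ be any random set of at most $s$ coordinates,
where $s\log^8(3nd)\le n$. We construct $T\sim\cN(0,\Var[S])$ with
\[
  \E\Big[\max_{j\in\hat J}|S_j-T_j|\Big]
  \le C\Big(\frac{s\log^8(3nd)}{n}\Big)^{1/4}.
\]

The nearest precedents, besides \citet{cmu}, are the central limit theorems
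over a single rectangle. Sharp rates for these are now available: see
\citet{cckk} for independent data and, following \citet{bo}, \citet{su} for
martingales. \citet{cck17} treated sparsely convex sets, \citet{fsz} maxima
over sparse directions, and \citet{pt} min--max statistics. These papers bound
the Kolmogorov distance, a finer criterion than ours, and their usual tool is
log-sum-exp smoothing. Applied to a union of $N$ rectangles, this smoothing has
$j$th derivatives of order $(\log N)^{j-1}$. The Lindeberg method then needs
$(\log N)^4=o(n)$, and even the comparison of two Gaussian vectors whose
covariances differ entrywise by $n^{-1/2}$ needs $(\log N)^2=o(n)$. We know of
no earlier result reaching $\log N=o(n)$, up to logarithms, when $d$ is much
larger than $n$, nor of a coupling on an arbitrary data-dependent set of
coordinates.

Our proofs trace this threshold to the restricted isometry phenomenon of
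compressed sensing \citep{rv}. For independent data, we show that the Hessian
of a smoothed union of rectangles is a combination of nearly sparse rank-one
matrices whose total weight does not depend on $N$. An exact interpolation
identity then avoids third derivatives altogether. For martingales, we make the
test function convex in each block of observations, and smooth it along a tree
which is pruned as the conditional laws are revealed. Borrowed tools are
credited where they appear.

Section~\ref{sec:main} states the couplings and the lower bound.
Section~\ref{sec:opt} treats statistics optimized over many models,
Section~\ref{sec:reg} gives applications to regression, and
Section~\ref{sec:conc} concludes. Appendix~\ref{sec:proofs} contains the
proofs.

\subsection{Notation}

Throughout, $L=\log(3nd)$ and $[d]=\{1,\dots,d\}$. The letter $C$ and the
symbol $\lesssim$ refer to universal constants unless stated otherwise. We
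write $x_J$ for a subvector, $M_{II'}$ for a submatrix and $e_j$ for a standard
basis vector. For matrices, $\|M\|_2$ is the operator norm, $\|M\|_{\max}$ the
largest absolute entry, and $\langle M,M'\rangle=\Tr(M^\T M')$. For
$A\subseteq\R^d$, put $\|x-A\|_p=\inf_{y\in A}\|x-y\|_p$ and
$A^\eta=\{x:\|x-A\|_\infty\le\eta\}$. A \emph{rectangle} is a product of $d$
non-empty closed intervals, possibly degenerate or unbounded. It
\emph{constrains} coordinate $j$ if its $j$th interval is not $\R$. Probability
spaces are enlarged when necessary.

\section{Main results}\label{sec:main}

Fix a family $\cJ$ of sets whose union is $[d]$, and an integer $k\in[d]$. Call
a finite list of rectangles $R_1,\dots,R_N$ \emph{admissible} if each $R_a$
constrains only coordinates in some $J_a\in\cJ$, and
\[
  \min\{\log N,\,d\}\le k.
\]
A \emph{selection} $\hat R$ is a random element of a non-random admissible
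list. Its joint law with the data is arbitrary. Two cases are of main interest.
With $\cJ=\{[d]\}$, any $e^k$ rectangles are allowed. With $k=d$, any finite
number of rectangles is allowed, each involving one set in $\cJ$.

Let $\cI$ consist of all sets of at most $k$ coordinates contained in a member
of $\cJ$, and define
\[
  \|y\|_\cI=\max_{I\in\cI}\|y_I\|_2,\qquad
  \|M\|_\cI=\max_{I,I'\in\cI}\|M_{II'}\|_2,\qquad
  s=\max_{I\in\cI}|I|.
\]
Thus $\|y\|_\infty\le\|y\|_\cI\le\sqrt s\,\|y\|_\infty$. Let $\cC$ be the class
of functions
\begin{equation}\label{eq:Phi}
  \Phi(x)=\max_{1\le a\le N}\big\{c_a-\|x-R_a\|_\infty\big\}
\end{equation}
with $c_a\in\R$ and $R_1,\dots,R_N$ admissible, and set
$D(S,T)=\sup_{\Phi\in\cC}\{\E[\Phi(S)]-\E[\Phi(T)]\}$. This quantity depends
only on the two laws. It satisfies the triangle inequality and
$D(S,S')\le\E\|S-S'\|_\infty$, but it is not symmetric.

\begin{theorem}[Strong approximation after selection for approximate
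martingales]\label{thm:mart}
Let $S=\sum_{i=1}^nX_i+U$, where $U$ is integrable and $X_1,\dots,X_n$ are
martingale differences for a filtration $\cH_0,\dots,\cH_n$, with
$\|X_i\|_\cI\le b$ almost surely for some $b>0$. Put
$V_i=\Var[X_i\mid\cH_{i-1}]$, $\Sigma_i=\E[V_i]$, $\Sigma=\sum_i\Sigma_i$ and
\[
  \omega=\sum_{i=1}^n\E\|V_i-\Sigma_i\|_\cI,\qquad
  v^2=\max\Big\{n\max_i\|\Sigma_i\|_{\max},\ b^2,\ \omega\Big\}.
\]
Then $T\sim\cN(0,\Sigma)$ satisfies $D(S,T)\le\rho$, where
\[
  \rho=CL^4v\bigg\{\Big(\frac bv\Big)^{1/7}
  +\Big(\frac{\omega}{v^2}\Big)^{1/6}\bigg\}+\E\|U\|_\infty.
\]
Consequently, for every selection $\hat R$ there exists $T\sim\cN(0,\Sigma)$
such that
\begin{equation}\label{eq:coupling}
  \E\|T-\hat R\|_\infty\le\E\|S-\hat R\|_\infty+\rho.
\end{equation}
\end{theorem}

In particular, a data-dependent rectangle which contains $S$ nearly contains
$T$. If $\|X_i\|_\infty\le n^{-1/2}$, $U=0$ and the conditional variances are
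non-random, then $\rho\lesssim L^4(s/n)^{1/14}$ for $s\le n$. All other
features of the conditional laws may depend on the past in any way.

\subsection{Selected coordinates and unions of rectangles}

The next result gives the two forms of \eqref{eq:coupling} which are easiest to
apply.

\begin{corollary}[Simplified strong approximation after selection]
\label{cor:simple}
Let $S$ and $T$ be integrable random vectors with $D(S,T)\le\rho$, where
$\rho>0$.
\begin{enumerate}[label=(\roman*)]
\item If $k=d$, then for every random $\hat J\in\cJ$ there is a copy of $T$
  with $\E\|S_{\hat J}-T_{\hat J}\|_\infty\le3\rho$.
\item If $\cJ=\{[d]\}$ and $A$ is a union of at most $e^k-1$ rectangles, then
  $\P(S\in A)\le\P(T\in A^\eta)+\rho/\eta$ for all $\eta>0$.
\end{enumerate}
\end{corollary}

In part (i) we have $\|y\|_\cI=\max_{J\in\cJ}\|y_J\|_2$, and the number of
candidate sets plays no role. Part (ii) is the inequality which Yurinskii's
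theorem gives for all Borel sets when $d$ is small.

\begin{remark}[Dependence on the selection rule]
The vector $T$ is exactly Gaussian, but its coupling with $S$ depends on the
rule, and $T$ is not independent of $\hat J$. The selection bias in
$S_{\hat J}$ is therefore reproduced in $T_{\hat J}$. Any bound which holds for
$T_J$ simultaneously over $J\in\cJ$, as in the post-selection inference of
\citet{berk}, transfers to $S_{\hat J}$ up to the coupling error.
\end{remark}

\subsection{Mixing sequences}

The term $\omega$ takes the place of $\E\|\sum_i(V_i-\Sigma_i)\|_2$ in
\citet{cmu}. Its norm is weaker, which is essential when $d>n$, but it appears
inside the sum. Grouping the observations into blocks makes $\omega$ negligible
under weak dependence, as follows.

\begin{corollary}[Strong approximation after selection for mixing data]
\label{cor:mix}
Let $\xi_1,\dots,\xi_n$ be zero-mean vectors in $[-1,1]^d$ with strong mixing
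coefficients $\alpha(r)\le e^{-r/C_\alpha}$. Let $S=n^{-1/2}\sum_i\xi_i$ and
$T\sim\cN(0,\Var[S])$. If $s\le n$, then
$D(S,T)\le CL^5(s/n)^{1/18}$, where $C$ depends only on $C_\alpha$.
\end{corollary}

\subsection{Independence}

For independent data the rate improves, the summands may be unbounded, and the
roles of $S$ and $T$ may be exchanged. Let $\hat T=\sum_ig_iX_i$ be the
multiplier bootstrap sum, where the $g_i$ are i.i.d.\ $\cN(0,1)$ and
independent of the data.

\begin{theorem}[Strong approximation after selection for independent data]
\label{thm:ind}
Let $X_1,\dots,X_n$ be independent and zero-mean, with $S=\sum_iX_i$ and
$b^2=\E[\max_i\|X_i\|_\cI^2]\in(0,\infty)$. Put $\Sigma=\Var[S]$,
$v^2=\|\Sigma\|_{\max}$ and $T\sim\cN(0,\Sigma)$. Then, with
$\rho=C(L^2\sqrt{vb}+L^4b)$,
\[
  D(S,T)\vee D(T,S)\le\rho
  \qquad\text{and}\qquad
  \E\big[D(\hat T,T)\vee D(T,\hat T)\big]\le\rho,
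\]
where the law of $\hat T$ is taken conditionally on the data. In particular
\eqref{eq:coupling} holds with this $\rho$.
\end{theorem}

\subsection{Optimality}

If the covariance is well conditioned and the error is measured in Euclidean
norm, we obtain the exact polynomial rate.

\begin{theorem}[Optimal Euclidean coupling after selection]\label{thm:euc}
Let $X_1,\dots,X_n$ be independent and zero-mean, with
$\|X_i\|_\infty\le B/\sqrt n$ and
$B^{-1}I_d\preceq n\Var[X_i]\preceq BI_d$. Put $S=\sum_iX_i$. For each
$s\in[d]$ and every random set $\hat J$ of at most $s$ coordinates, there
exists $T\sim\cN(0,\Var[S])$ with
\[
  \E\|S_{\hat J}-T_{\hat J}\|_2\le CL^7\frac{s}{\sqrt n},
\]
where $C$ depends only on $B$.
\end{theorem}

Up to logarithms, this is the bound of \citet{zhai} for a set of $s$
coordinates fixed in advance. His lattice argument also gives the following
converse.

\begin{proposition}[Lower bound]\label{pro:lower}
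For all $n$ and $s\le d$, there are summands satisfying the assumptions of
Theorem~\ref{thm:euc} with $B=1$, and a set $J$ with $|J|\le s$, such that
every $T\sim\cN(0,I_d)$ has
\[
  \E\|S_J-T_J\|_\infty\ge s^{-1/2}\,\E\|S_J-T_J\|_2
  \gtrsim\min\big\{1,\sqrt{s/n}\big\}.
\]
If $s=n$, there is also a random rectangle $\hat R\ni S$ with at most $8^n$
values for which every such $T$ has $\E\|T-\hat R\|_\infty\gtrsim1$.
\end{proposition}

Thus the range $s=o(n)$ in Theorems~\ref{thm:mart} and~\ref{thm:ind} is optimal
up to logarithms, both for selected coordinates and for unions of rectangles.

\section{Strong approximation for optimized statistics}\label{sec:opt}

Consider the best value of a criterion over a collection of models,
\[
  M(x)=\max_{J\in\cJ}\chi_J(x_J),
\]
where each $\chi_J$ is $1$-Lipschitz in $\ell_\infty$-norm. No smoothness or
convexity is assumed. Examples include the $s$th largest coordinate, the
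largest root mean square of $s$ coordinates, and scan statistics over paths or
clusters of size $s$, with arbitrary mean shifts and penalties.

\begin{proposition}[Gaussian and bootstrap approximation of optimized
statistics]\label{pro:opt}
Assume the setup of Theorem~\ref{thm:ind} with $k=d$, and let $\hat J$ attain
$M(S)$. There exists $T\sim\cN(0,\Sigma)$ with
\[
  \E|M(S)-M(T)|+\E\big[M(T)-\chi_{\hat J}(T_{\hat J})\big]\lesssim\rho.
\]
Moreover, the expected Wasserstein-$1$ distance between the law of $M(S)$ and
the conditional law of $M(\hat T)$ is at most $C\rho$.
\end{proposition}

So the two optimal values are close, and the model chosen from the data is
nearly optimal in the Gaussian problem too. As with any coupling, a bound in
Kolmogorov distance additionally requires anti-concentration of $M(T)$.

\section{Applications to regression}\label{sec:reg}

We give one application of each form of selection. In both, the regressors
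$w_1,\dots,w_n$ are non-random.

\subsection{Thresholding and the Lasso}

Let $G\succeq0$, $\mu\in\R^d$ and $\lambda>0$ be non-random, and let
$\hat\beta$ be a measurable minimizer of
\begin{equation}\label{eq:lasso}
  \tfrac12\beta^\T G\beta-\beta^\T(\mu+S)+\lambda\|\beta\|_1.
\end{equation}
In the model $Y_i=w_i^\T\beta^*+\varepsilon_i$, the Lasso estimator multiplied
by $\sqrt n$ has this form with $G=n^{-1}\sum_iw_iw_i^\T$,
$\mu=\sqrt nG\beta^*$ and $S=n^{-1/2}\sum_iw_i\varepsilon_i$.

\begin{proposition}[Strong approximation for the Lasso]\label{pro:lasso}
Take an integer $s_0\ge1$, $\cJ=\{[d]\}$ and $k=\min\{d,\lceil3s_0L\rceil\}$.
Assume the setup of Theorem~\ref{thm:mart} or~\ref{thm:ind}. Let $A$ be the
event that $\hat\beta$ has at most $s_0$ non-zero entries and
$\|S\|_\infty\le n\lambda$. There exist $T\sim\cN(0,\Sigma)$ and a random
vector $\Xi$ with $\E\|\Xi\|_\infty\le\rho+2\lambda/n$ such that, on $A$,
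$\hat\beta$ also minimizes \eqref{eq:lasso} with $S$ replaced by $T+\Xi$.
\end{proposition}

For bounded regressors and bounded independent errors, $\rho\to0$ as soon as
$s_0L^9=o(n)$. No restricted eigenvalue or signal strength condition is used.
If $G=I_d$, then $\hat\beta=\mathsf s(\mu+S)$, where $\mathsf s$ denotes
coordinatewise soft thresholding, and so
\[
  \E\big[\|\mathsf s(\mu+S)-\mathsf s(\mu+T)\|_\infty\,\I_A\big]
  \le\rho+2\lambda/n.
\]
The estimator is thus coupled in all $d$ coordinates at once, although $S$
itself may admit no such coupling.

\subsection{Partitioning estimators without sample splitting}

The analysis of decision trees in \citet[Section~4.1]{cmu} requires the
partition to come from an independent sample. Suppose instead that
$Y_i=\mu(w_i)+\varepsilon_i$, with independent zero-mean errors of variance at
most $\sigma^2$, and that a partition $\hat\Pi$ of the design points is chosen
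from a family $\cJ$ using the same responses. Let $d$ count the distinct cells
occurring in $\cJ$. For a cell $A$ with $n_A$ points and average response
$\hat\mu_A$, put $S_A=\sqrt{n_A}(\hat\mu_A-\E[\hat\mu_A])$.

\begin{proposition}[Strong approximation for adaptive partitions]
\label{pro:tree}
Suppose every cell has $n_A\ge\ell$, and let
$\bar\varepsilon^2=\E[\max_i\varepsilon_i^2]>0$. There exists
$T\sim\cN(0,\Var[S])$ with
\[
  \E\Big[\max_{A\in\hat\Pi}|S_A-T_A|\Big]\lesssim
  L^2\Big(\frac{\sigma^2\bar\varepsilon^2}{\ell}\Big)^{1/4}
  +L^4\Big(\frac{\bar\varepsilon^2}{\ell}\Big)^{1/2}.
\]
\end{proposition}

Axis-aligned trees of depth at most $h$ on $m$ covariates have
$d\le(2mn+1)^h$. With sub-exponential errors, logarithmic depth and
polynomially many covariates, leaves of polylogarithmic size therefore suffice,
whatever the splitting rule.

\section{Conclusion}\label{sec:conc}

We have shown that the cost of a Gaussian coupling is governed by the number of
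coordinates used, and only logarithmically by the number searched. The range of
validity is optimal up to logarithms, as is the Euclidean rate in
Theorem~\ref{thm:euc}. We do not claim that the exponents in
Theorems~\ref{thm:mart} and~\ref{thm:ind} are optimal, and the gap between
$(s/n)^{1/4}$ and the lower bound $(s/n)^{1/2}$ in $\ell_\infty$-norm is left
open. For martingales we have bounded $D(S,T)$, which is what the coupling
needs. We have not bounded $D(T,S)$, and we do not know whether $\omega$ can be
replaced by $\E\|\sum_i(V_i-\Sigma_i)\|_\cI$.

\appendix

\section{Proofs of main results}\label{sec:proofs}

\subsection{Preliminary lemmas}

Let $\Theta$ be the set of vectors $\theta$ supported in the union of two
members of $\cJ$, with $\|\theta\|_2\le1$ and $\|\theta\|_1\le\sqrt k$. For
symmetric $\Delta$ and $A\succeq0$, define
\[
  \zeta(\Delta,A)=\sup_{\theta\in\Theta}
  \big\{|\theta^\T\Delta\theta|-\theta^\T A\theta\big\},
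  \qquad\|\Delta\|_\Theta=\zeta(\Delta,0).
\]
The function $\zeta$ is non-negative, jointly convex and subadditive.
Polarization gives $\|\Delta\|_\cI\le2\|\Delta\|_\Theta$.

For an integer $r\ge1$, the vertices of
$\{u:\|u\|_\infty\le1,\ \|u\|_1\le r\}$ have entries in $\{0,\pm1\}$, at most
$r$ of them non-zero. This gives two facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $w\in[0,1]^d$ is supported in a member of $\cJ$ and $\sum_jw_j\le k$,
  then $\sum_jw_jy_j^2\le\|y\|_\cI^2$.
\item Every $u\in\R^d$ is a convex combination of $r$-sparse vectors supported
  in $\supp u$, each of Euclidean norm at most
  $\max\{\sqrt r\|u\|_\infty,\|u\|_1/\sqrt r\}$.
\end{enumerate}
We also use $\E\|T\|_\infty\le(2L\|\Sigma\|_{\max})^{1/2}$ for
$T\sim\cN(0,\Sigma)$. Finally, each term of \eqref{eq:Phi} can be written as
\begin{equation}\label{eq:min}
  c_a-\|x-R_a\|_\infty=\min_{e\in\cE_a}\{t_{ae}-e^\T x\},
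  \qquad\cE_a\subseteq\{0\}\cup\{\pm e_j:j\in J_a\},\quad t_{ae}\in\R.
\end{equation}

Our first lemma plays the part of Strassen's theorem in the classical argument.

\begin{lemma}[Duality]\label{lem:dual}
Let $S,T$ be integrable, let $\hat a$ be a random index in $[N]$, and let
$\|\cdot\|$ be any norm. For $c\in\R^N$, put
$\Phi_c(x)=\max_a\{c_a-\|x-R_a\|\}$. There is a copy of $T$ with
\[
  \E\|T-R_{\hat a}\|\le\E\|S-R_{\hat a}\|
  +\sup_c\big\{\E[\Phi_c(S)]-\E[\Phi_c(T)]\big\}.
\]
\end{lemma}

\begin{proof}
Apply Kantorovich duality \citep[Theorem~5.10]{villani} to the continuous
non-negative cost $(a,x)\mapsto\|x-R_a\|$. The minimum of
$\E\|T-R_{\hat a}\|$ over couplings of $\hat a$ and $T$ is attained, and it
equals $\sup_c\{\E[c_{\hat a}]-\E[\Phi_c(T)]\}$. Draw $T$ from the optimal
conditional law given $\hat a$, and use
$c_{\hat a}\le\Phi_c(S)+\|S-R_{\hat a}\|$.
\end{proof}

Next we smooth $\Phi$. The essential point is that $N$ does not appear in the
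bound on the Hessian.

\begin{lemma}[Smooth approximation of unions of rectangles]\label{lem:smooth}
For $\Phi\in\cC$ and $\epsilon>0$, there is a smooth $f$ with bounded second
derivatives, $|f-\Phi|\lesssim\epsilon L$ and $\|\nabla f\|_1\le1$, such that
for all $x$, all symmetric $\Delta$ and all $A\succeq0$,
\[
  |\langle\Delta,\nabla^2f(x)\rangle|\le\langle A,\nabla^2f(x)\rangle
  +\frac{2\|A\|_{\max}}{\epsilon}+\frac{7\sqrt L}{\epsilon}\,\zeta(\Delta,A).
\]
\end{lemma}

\begin{proof}
Let $\lambda=(k\vee\log N)/\epsilon$ and $Z\sim\cN(0,I_d)$. Using
\eqref{eq:min}, define
\[
  \phi_a(x)=-\epsilon\log\sum_{e\in\cE_a}
  \exp\Big(\frac{e^\T x-t_{ae}}{\epsilon}\Big),\quad
  F=\frac1\lambda\log\sum_a\exp(\lambda\phi_a),\quad
  f(x)=\E[F(x+\epsilon Z)].
\]
The three smoothings cost at most $\epsilon L$, $\epsilon$ and
$\epsilon\sqrt{2L}$ respectively. Let $p_a$ and $\pi$ be the probability
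vectors proportional to the summands defining $\phi_a$ and $F$. Then
$\theta_a=\nabla\phi_a=-\sum_ep_{ae}e$ is supported in $J_a$ and has
$\|\theta_a\|_1\le1$, so $\|\nabla f\|_1\le1$. Differentiating again gives
$\nabla^2f=K-Q$, where, with all weights and gradients evaluated at
$x+\epsilon Z$,
\begin{align*}
  K&=\frac\lambda2\,\E\sum_{a,a'}\pi_a\pi_{a'}
  (\theta_a-\theta_{a'})(\theta_a-\theta_{a'})^\T,\\
  Q&=\frac1{2\epsilon}\,\E\sum_a\pi_a\sum_{e,e'}p_{ae}p_{ae'}(e-e')(e-e')^\T.
\end{align*}
Since $\epsilon Q$ is an average of covariance matrices of random vectors with
values in $\{0,\pm e_1,\dots,\pm e_d\}$, we have $\Tr Q\le1/\epsilon$ and
$\langle A,Q\rangle\le\|A\|_{\max}/\epsilon$. Gaussian integration by parts
gives
\[
  \Tr K=\epsilon^{-1}\E\big[Z^\T\nabla F(x+\epsilon Z)\big]+\Tr Q
  \le(\sqrt{2L}+1)/\epsilon.
\]

Let $\cK$ be the convex hull of $\{\theta\theta^\T:\theta\in\Theta\}$, a
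compact set containing $0$. If $u$ is supported in the union of two members of
$\cJ$, then $uu^\T\in\max\{\|u\|_2^2,\|u\|_1^2/k\}\,\cK$. Hence
$Q\in(2/\epsilon)\cK$. Also $K\in(\Tr K+2/\epsilon)\cK$. Indeed, if
$\log N\le k$ then
$\frac\lambda2\|\theta_a-\theta_{a'}\|_1^2/k\le2/\epsilon$, and otherwise
$k=d$, so that $\|u\|_1^2/k\le\|u\|_2^2$ for all $u$. The two weights total at
most $7\sqrt L/\epsilon$. Therefore
\[
  |\langle\Delta,K\rangle|+|\langle\Delta,Q\rangle|
  \le\langle A,K+Q\rangle+7\sqrt L\,\zeta(\Delta,A)/\epsilon,
\]
and the result follows from $K+Q=\nabla^2f+2Q$.
\end{proof}

The following is a variant of the restricted isometry estimate of \citet{rv},
in the offset form of \citet{lrs}. The proof uses Maurey's sampling method and
a decomposition of squares across scales, similar in spirit to that of
\citet{hr}.

\begin{lemma}[Restricted quadratic forms]\label{lem:rip}
Let $Y_1,\dots,Y_n$ be independent vectors with
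$\E[\max_i\|Y_i\|_\cI^2]\le b^2$, and put $A=\sum_iY_iY_i^\T$. Let
$\xi_i\in[-1,1]$ be independent, zero-mean and independent of the $Y_i$. For
$\eta\in(0,1]$,
\[
  \E\,\zeta\Big(\sum_i\xi_iY_iY_i^\T,\ \eta A\Big)
  +\E\,\zeta\big(A-\E A,\ \eta(A+\E A)\big)\lesssim\frac{L^4b^2}{\eta}.
\]
Moreover $\E\|A\|\le3\|\E A\|+CL^4b^2$ for both $\|\cdot\|_{\max}$ and
$\|\cdot\|_\Theta$.
\end{lemma}

\begin{proof}
For the first term, condition on $Y_i=y_i$ and rescale so that
$\max_i\|y_i\|_\cI\le1$.

\step{1}{covering numbers}
Fix $\theta\in\Theta$ and let $h_i=\theta^\T y_i$. Choose a probability vector
with $p_j\ge(\theta_j^2+|\theta_j|/\sqrt k)/2$. Draw $j$ from $p$, round
$\theta_j/p_j$ without bias to a neighboring integer $z$, and put $W=ze_j$.
Then $\E[W]=\theta$. Since $|\theta_j|/p_j\le2\sqrt k$, the vector $W$ lies in
a fixed set of at most $5d^2$ points. Also $\theta_j^2/p_j\le2w_j$, where the
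weights $w_j=1\wedge\sqrt k|\theta_j|$ sum to at most $k$. Applying (F1) to
each of the two sets containing $\supp\theta$ gives
$\E[(W^\T y_i)^2]\le4+1/4$. In particular $|h_i|\le4$.

For $u\in(0,1]$, the mean of $\lceil20/u^2\rceil$ independent copies of
$W^\T y_i$ is within $u$ of $h_i$ with probability at least $3/4$. By
Hoeffding's inequality, the median of $O(L)$ independent such means fails to be
within $u$ with probability less than $1/n$. Using the same copies of $W$ for
every $i$, some realization succeeds for all $i$. Hence the vectors $h$ admit
an $\ell_\infty$-net of radius $u$ with log-cardinality at most $CL^2/u^2$.

\step{2}{chaining}
Let $q=\lceil\log_2n\rceil$ and $u_r=2^{-r}$. For $0\le r\le q$, take a net
point $h^{(r)}$ within $u_r$ of $h$ and put $g^{(r)}=(|h^{(r)}|-u_r)_+$, with
operations taken coordinatewise. Set $g^{(-1)}=0$. Then
$|h|-2u_r\le g^{(r)}\le|h|$ for all $r\ge-1$. Thus
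$z^{(r)}=(g^{(r)})^2-(g^{(r-1)})^2$ satisfies $|z^{(r)}|\le8u_r|h|$, and
$|h^2-(g^{(q)})^2|\le16/n$. With $\alpha_r=\eta/\{64(q+1)u_r^2\}$,
\[
  \Big|\sum_i\xi_ih_i^2\Big|-\eta\|h\|_2^2\le16+\sum_{r=0}^q
  \big\{|\xi^\T z^{(r)}|-\alpha_r\|z^{(r)}\|_2^2\big\}.
\]
Hoeffding's lemma gives
$\E\exp\{2\alpha(\pm\xi^\T z-\alpha\|z\|_2^2)\}\le1$ for fixed $z$. As
$z^{(r)}$ ranges over at most $\exp(CL^2/u_r^2)$ vectors, the expected supremum
of the $r$th term is at most $CL^2/(u_r^2\alpha_r)\lesssim L^3/\eta$. Summing
over $r$ bounds the first term in the lemma.

\step{3}{symmetrization}
Let $A'$ be formed from independent copies of the $Y_i$. By Jensen's
inequality, the second term is at most $\E\,\zeta(A-A',\eta(A+A'))$. Exchanging
each $Y_i$ with its copy according to a random sign leaves $A+A'$ unchanged. By
subadditivity, the expectation is thus at most twice the first term with
Rademacher $\xi_i$. Finally, taking $\eta=1/2$ gives
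\[
  \theta^\T A\theta\le3\theta^\T(\E A)\theta
  +2\zeta\big(A-\E A,(A+\E A)/2\big)
\]
for all $\theta\in\Theta$, which includes each $e_j$.
\end{proof}

We now pass from $S$ to $\hat T$ by random replacement of the summands, a
device related to the randomized Lindeberg method of \citet{dz}. Our version is
an identity involving only second derivatives.

\begin{lemma}[An exact interpolation identity]\label{lem:interp}
There is a function $w:\R\to[-1,1]$ with $\E[w(g_1)]=0$ for which the following
holds. Let $X_i$, $g_i$ and $b$ be as in Theorem~\ref{thm:ind}, and let $\cB_t$
contain each $i\in[n]$ independently with probability $t$, independently of
these variables. Put
\[
  S_t=\sum_{i\notin\cB_t}X_i+\sum_{i\in\cB_t}g_iX_i,\qquad
  A_t=\sum_{i\in\cB_t}X_iX_i^\T,\qquad
  \Delta_t=\sum_{i\in\cB_t}w(g_i)X_iX_i^\T.
\]
If $f$ is smooth, has bounded second derivatives and is $1$-Lipschitz for
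$\|\cdot\|_\cI$, then
$\frac{\mathrm d}{\mathrm dt}\E[f(S_t)]
=\frac3t\E\langle\Delta_t,\nabla^2f(S_t)\rangle$, and
\begin{equation}\label{eq:interp}
  \big|\E[f(S)]-\E[f(\hat T)]\big|\le2b+3\int_{1/n}^1
  \big|\E\langle\Delta_t,\nabla^2f(S_t)\rangle\big|\frac{\mathrm dt}{t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S_t^i$ be $S_t$ without its $i$th summand. Then $\E[f(S_t)]$ is a
polynomial in $t$ with derivative
$\sum_i\E[f(S_t^i+g_iX_i)-f(S_t^i+X_i)]$. This is at most $2nb$ in absolute
value, which handles $t\le1/n$. Let $K_c(u)=|c-u|$ for $u$ between $0$ and $c$,
and $K_c(u)=0$ otherwise. Taylor's formula reads
\[
  f(z+cy)=f(z)+c\,y^\T\nabla f(z)+\int K_c(u)\,y^\T\nabla^2f(z+uy)y\dd u.
\]
The linear terms have mean zero, since $X_i$ is centered and independent of
$(S_t^i,g_i)$. With $\varphi$ the standard normal density, set
$w(u)=\{\E[K_{g_1}(u)]-K_1(u)\}/\{3\varphi(u)\}$ for $u\ne0$, and $w(0)=0$. We
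have $\E[K_{g_1}(u)]=\E(g_1-|u|)_+\le\varphi(u)$ and
$K_1\le\sqrt{2\pi}\varphi$, so $|w|\le1$. As $\int K_c=c^2/2$, also
$\E[w(g_1)]=0$. The $i$th term of the derivative is therefore
\[
  3\,\E\big[w(g_i)X_i^\T\nabla^2f(S_t^i+g_iX_i)X_i\big]
  =\frac3t\,\E\big[\I\{i\in\cB_t\}w(g_i)X_i^\T\nabla^2f(S_t)X_i\big].\qedhere
\]
\end{proof}

Random replacement is not available for martingales. The next lemma is a
substitute for convex test functions. Its nested log-sum-exp resembles the
chained exponential weights of \citet{cbl}, and \eqref{eq:sc} is a
self-concordance property in the sense of \citet{bach}.

\begin{lemma}[Convex comparison for martingales]\label{lem:convex}
Let $\Psi(x)=\max_a\{c_a+\theta_a^\T x\}$ be a maximum of at most $e^{3kL}$
affine functions, where each $\theta_a$ is supported in a member of $\cJ$ and
$\|\theta_a\|_1\le1$. For $i\le n'\le n$, let $X_i$ be martingale differences
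with conditional variances $V_i$, and let $\tilde X_i$ be independent zero-mean
vectors with variances $\Sigma_i$. Suppose
$\|X_i\|_\cI\vee\|\tilde X_i\|_\cI\le b$. There is a universal $C_1$ such that,
if $\epsilon>0$, $\gamma=C_1L^2b/\epsilon\le1/4$ and $\kappa=e^{2\gamma}$, then
\[
  \E\,\Psi\Big(\sum_iX_i\Big)\le\E\,\Psi\Big(\kappa\sum_i\tilde X_i\Big)
  +C\epsilon L^2+\frac{CL}{\epsilon}\sum_i\E\|V_i-\Sigma_i\|_\cI.
\]
\end{lemma}

\begin{proof}
Let $q=\lfloor\log_2k\rfloor$. Below, $\cY$ denotes a set of at most $8nd^2$
vectors, each with $\|y\|_\cI\le b$.

\step{1}{a tree adapted to $\cY$}
A \emph{chain} for $a$ is a sequence $u_0=0,u_1,\dots,u_q$ with
$u_r\in2^{-r}\Z^d$, $\supp u_r\subseteq\supp\theta_a$ and
\[
  \|u_r-\theta_a\|_\infty\le2^{-r},\qquad\|u_r\|_1\le2,\qquad
  |(u_r-\theta_a)^\T y|\le C_2Lb2^{-r}\quad\text{for all }y\in\cY.
\]
Every $a$ has a chain if the universal constant $C_2$ is large enough. To see
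this for $r\ge1$, round the coordinates of $\theta_a$ independently and without
bias to neighboring multiples of $2^{-r}$. Then $\E\|u_r\|_1\le1$, so the second
condition fails with probability at most $1/2$. The $j$th rounding error has
variance at most $4^{-r}(1\wedge2^r|\theta_{aj}|)$. By (F1), the sum
$(u_r-\theta_a)^\T y$ has variance at most $4^{-r}b^2$, and its terms are
bounded by $2^{-r}b$. Bernstein's inequality and a union bound show that the
third condition fails with probability less than $1/2$.

Form the tree whose vertices at depth $r\le q$ are the initial segments
$(u_0,\dots,u_r)$ of chains, and whose leaves are the tuples
$(u_0,\dots,u_q,a)$ with $(u_0,\dots,u_q)$ a chain for $a$. Assign the function
$c_a+\theta_a^\T x$ to each leaf. To a vertex at depth $r$ whose children have
functions $F_c$, assign
\[
  F=\lambda_r^{-1}\log\sum_c\exp(\lambda_rF_c),\qquad\lambda_r=2^r/\epsilon.
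\]
Let $F_\cY$ be the function at the root. There are at most $(2d+1)^{2^{r+1}}$
choices of $u_r$, and $k<2^{q+1}$, so each vertex at depth $r$ has at most
$\exp(C2^rL)$ children. Enlarging $\cY$ only removes vertices. Hence
\begin{equation}\label{eq:mono}
  \Psi\le F_{\cY'}\le F_\cY\le\Psi+C\epsilon L^2
  \qquad\text{whenever }\cY\subseteq\cY'.
\end{equation}

\step{2}{derivative bounds}
At a vertex of depth $r$, let $\E_c$, $\Var_c$ and $\Cov_c$ refer to weights on
the children proportional to $\exp(\lambda_rF_c)$. Then
$\nabla F=\E_c\nabla F_c$ and
$\nabla^2F=\E_c\nabla^2F_c+\lambda_r\Var_c[\nabla F_c]$. Thus each
$\nabla F_c-u_r$ is a convex combination of the vectors $\theta_a-u_r$ over
leaves below $c$. These have $\ell_\infty$-norm at most $2^{-r}$ and
$\ell_1$-norm at most $3$. By (F2), they are convex combinations of vectors
supported in members of $\cI$ with Euclidean norm at most $3\cdot2^{-r/2}$. It
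follows that
$\lambda_r|\langle\Delta,\Var_c[\nabla F_c]\rangle|
\le18\|\Delta\|_\cI/\epsilon$, and summing over depths gives
\begin{equation}\label{eq:hess}
  |\langle\Delta,\nabla^2F_\cY\rangle|\lesssim L\|\Delta\|_\cI/\epsilon.
\end{equation}

Now let primes denote derivatives in a direction $y\in\cY$. The chain condition
gives $\lambda_r|F_c'-F'|\le\gamma_0$, where $\gamma_0=2C_2Lb/\epsilon$.
Further,
\begin{align*}
  F''&=\E_cF_c''+\lambda_r\Var_c[F_c'],\\
  F'''&=\E_cF_c'''+3\lambda_r\Cov_c[F_c',F_c'']+\lambda_r^2\E_c(F_c'-F')^3.
\end{align*}
All these functions are convex. So if $|F_c'''|\le\alpha F_c''$ for every
child, then $|F'''|\le(\alpha+3\gamma_0)F''$. Choosing $C_1$ so that
$3\gamma_0(q+1)\le\gamma$, we obtain
\begin{equation}\label{eq:sc}
  |F_\cY'''|\le\gamma F_\cY''
  \qquad\text{everywhere, in each direction }y\in\cY.
\end{equation}

\step{3}{one step}
By \eqref{eq:sc}, $F_\cY''(z+ty)$ lies between $e^{-\gamma t}F_\cY''(z)$ and
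$e^{\gamma t}F_\cY''(z)$ for $t\ge0$. Since $\kappa\le2$, we have
$\kappa^2e^{-\gamma\kappa}\ge e^\gamma$. Thus, for $y\in\cY$,
\begin{align*}
  F_\cY(z+y)&\le F_\cY(z)+y^\T\nabla F_\cY(z)
  +\tfrac12e^\gamma y^\T\nabla^2F_\cY(z)y,\\
  F_\cY(z+\kappa y)&\ge F_\cY(z)+\kappa y^\T\nabla F_\cY(z)
  +\tfrac12e^\gamma y^\T\nabla^2F_\cY(z)y.
\end{align*}
If $\nu'$ and $\tilde\nu'$ are centered laws on $\cY$ with variances $V$ and
$\Sigma_i$, then \eqref{eq:hess} yields, for all $z$,
\begin{equation}\label{eq:onestep}
  \int F_\cY(z+y)\dd\nu'\le\int F_\cY(z+\kappa y)\dd\tilde\nu'+\delta_i(V),
  \qquad\delta_i(V)=\frac{CL}{\epsilon}\|V-\Sigma_i\|_\cI.
\end{equation}

\step{4}{iteration}
For $0\le i\le n'$, define the Lipschitz functions
\[
  P_{i,\cY}(z)=\E\,F_\cY\Big(z+\kappa\sum_{l>i}\tilde X_l\Big),\qquad
  P_i(z)=\inf_{|\cY|\le8id^2}P_{i,\cY}(z).
\]
We use the theorem of \citet{richter}: given a probability measure on a set and
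$p$ integrable functions, some probability measure on at most $p+1$ points of
that set has the same $p$ integrals.

Fix $z$, a set $\cY$ with $|\cY|\le8(i-1)d^2$, and a centered law $\nu$ on
$\{\|y\|_\cI\le b\}$ with variance $V$. Choose $\nu'$ on at most $4d^2$ points
of this ball, matching the first two moments of $\nu$ and its integral of
$P_i(z+\cdot)$. Likewise choose $\tilde\nu'$ matching the first two moments of
$\tilde X_i$ and $\E[P_{i,\cY}(z+\kappa\tilde X_i)]=P_{i-1,\cY}(z)$. Let $\cY'$
be the union of $\cY$ and the two supports. By \eqref{eq:onestep} and then
\eqref{eq:mono},
\begin{align*}
  \int P_i(z+y)\dd\nu&\le\int P_{i,\cY'}(z+y)\dd\nu'\\
  &\le\int P_{i,\cY'}(z+\kappa y)\dd\tilde\nu'+\delta_i(V)
  \le P_{i-1,\cY}(z)+\delta_i(V).
\end{align*}
Take the infimum over $\cY$. Apply the result with $z=\sum_{l<i}X_l$ and $\nu$
the conditional law of $X_i$, take expectations and sum over $i$. The lemma
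follows because $P_{n'}\ge\Psi$ and
$P_0(0)\le\E\,\Psi(\kappa\sum_i\tilde X_i)+C\epsilon L^2$.
\end{proof}

The last lemma adapts the resampling argument which bounds the total influence
of a narrow disjunctive normal form \citep[Chapter~4]{od}.

\begin{lemma}[A Hessian bound for Euclidean losses]\label{lem:infl}
Take $\cJ=\{[d]\}$ and $k=s$. Let
$\Phi(x)=\max_{a\le N}\{c_a-\|x_{J_a}-u_a\|_2\}$, with $|J_a|\le s$ and $N$
finite, and let $f(x)=\E[\Phi(x+\sigma Z)]$ with $Z\sim\cN(0,I_d)$. Then
$|\langle\Delta,\nabla^2f(x)\rangle|\lesssim\sqrt{sL}\,\|\Delta\|_\Theta/\sigma$
for all $x$ and all symmetric $\Delta$.
\end{lemma}

\begin{proof}
Let $a$ be the smallest maximizing index at $x+\sigma Z$, and put
$W=(a,Z_{J_a})$. Almost surely, $\theta=\nabla\Phi(x+\sigma Z)$ is the gradient
of the $a$th term. It is thus a function of $W$, is $s$-sparse, and has
$\|\theta\|_2\le1$. With $m=m(W)=\E[Z\mid W]$, integration by parts and (F2)
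give
\[
  \sigma|\langle\Delta,\nabla^2f(x)\rangle|=|\E[\theta^\T\Delta m]|
  \le\|\Delta\|_\cI\,\E\big[\sqrt s\|m\|_\infty+\|m\|_1/\sqrt s\big].
\]
By Jensen's inequality, $\E\|m\|_\infty\le\sqrt{2L}$. Let $a^l$ and $W^l$ be
obtained by resampling $Z_l$. If $l\notin J_a\cup J_{a^l}$, then both indices
are maximizers before and after resampling, so $W=W^l$. As $Z_l$ is independent
of $W^l$, and $W^l$ has the law of $W$,
\[
  \E|m_l|=\E\big[Z_l\{\sgn m_l(W)-\sgn m_l(W^l)\}\big]
  \le2\,\E\big[(|Z_l|+1)\I\{l\in J_a\}\big].
\]
Summing over $l$ gives $\E\|m\|_1\le2s(\sqrt{2L}+1)$.
\end{proof}

\subsection{Main results}

We treat independent data first, since that result is used for martingales.

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Set
\[
  \epsilon=L\sqrt{vb}+4L^2b,\qquad v_t^2=tv^2+\epsilon^2,\qquad
  \eta_t=L^2b/v_t\le1/4.
\]
Given $\Phi\in\cC$, take $f$ from Lemma~\ref{lem:smooth}. Replacing $\Phi$ by
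$f$ costs at most $C\epsilon L\lesssim L^2\sqrt{vb}+L^3b$.

\step{1}{from $S$ to $\hat T$}
We apply Lemma~\ref{lem:rip} with $Y_i=\I\{i\in\cB_t\}X_i$ and $\xi_i=w(g_i)$.
First, it gives $\E\|A_t\|_{\max}\lesssim v_t^2$. Integrating by parts in the
$g_i$,
\[
  \E\langle A_t,\nabla^2f(S_t)\rangle
  =\E\Big[\nabla f(S_t)^\T\sum_{i\in\cB_t}g_iX_i\Big]
  \lesssim\sqrt L\,v_t\le\sqrt L\,v_t^2/\epsilon.
\]
Lemma~\ref{lem:smooth} with $A=\eta_tA_t$, followed by Lemma~\ref{lem:rip}, now
gives
\[
  \big|\E\langle\Delta_t,\nabla^2f(S_t)\rangle\big|
  \lesssim\frac{\sqrt L}{\epsilon}
  \Big(\eta_tv_t^2+\frac{L^4b^2}{\eta_t}\Big)
  =\frac{2L^{5/2}bv_t}{\epsilon}.
\]
Since $\int_{1/n}^1v_t\,t^{-1}\dd t\le2v+\epsilon L$, the bound
\eqref{eq:interp} shows that
$|\E[f(S)]-\E[f(\hat T)]|\lesssim L^{3/2}\sqrt{vb}+L^{7/2}b$, where both
expectations are unconditional.

\step{2}{from $\hat T$ to $T$}
Condition on the data, so that $\hat T\sim\cN(0,A_1)$. Put
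$\Delta=A_1-\Sigma$, $\Gamma_u=\Sigma+u\Delta$ and
$\zeta_0=\zeta(\Delta,\eta_1(A_1+\Sigma))$. For $u\in[0,1]$ we have
$A_1+\Sigma=2\Gamma_u+(1-2u)\Delta$, and hence
$\zeta(\Delta,4\eta_1\Gamma_u)\le2\zeta_0$. For $T_u\sim\cN(0,\Gamma_u)$,
Gaussian interpolation gives
\begin{equation}\label{eq:gauss}
  \frac{\mathrm d}{\mathrm du}\E[f(T_u)]
  =\frac12\E\langle\Delta,\nabla^2f(T_u)\rangle.
\end{equation}
With $\hat v^2=v^2+\|A_1\|_{\max}$, also
$\E\langle\Gamma_u,\nabla^2f(T_u)\rangle=\E[T_u^\T\nabla f(T_u)]
\le\sqrt{2L}\,\hat v$. Lemma~\ref{lem:smooth} with $A=4\eta_1\Gamma_u$ then
gives a bound which does not depend on $\Phi$:
\[
  D(\hat T,T)\vee D(T,\hat T)\lesssim\epsilon L+\eta_1\sqrt L\,\hat v
  +\frac{\eta_1\hat v^2+\sqrt L\,\zeta_0}{\epsilon}.
\]
By Lemma~\ref{lem:rip}, $\E[\hat v^2]\lesssim v_1^2$ and
$\E[\zeta_0]\lesssim L^4b^2/\eta_1$. The right side therefore has expectation at
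most $C(\epsilon L+L^{5/2}bv_1/\epsilon)\lesssim L^2\sqrt{vb}+L^4b$. This
proves the bootstrap bound. Averaging over the data and adding Part~1 bounds
$D(S,T)\vee D(T,S)$, and Lemma~\ref{lem:dual} gives \eqref{eq:coupling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mart}]
By Lemma~\ref{lem:dual} it suffices to bound $D(S,T)$, and we may take $U=0$.
Rescale so that $v=1$, and put $\tau=b^{1/7}+\omega^{1/6}$. We may use the
natural filtration of the $X_i$, since by Jensen's inequality
$\sum_i\E\|V_i-\Sigma_i\|_\cI$ remains at most $\omega$. From $e^x\le1+x+x^2$
for $|x|\le1$, any set $\cB$ of consecutive indices satisfies
\begin{equation}\label{eq:exp}
  \E\exp\Big\{\lambda\Big\|\sum_{i\in\cB}X_i\Big\|_\infty
  -\lambda^2\sum_{i\in\cB}\|V_i\|_{\max}\Big\}\le2d
  \qquad\text{for }0<\lambda\le1/b.
\end{equation}
Taking $\lambda=1$ shows that
$D(S,T)\le\E\|S\|_\infty+\E\|T\|_\infty\lesssim L$. We may therefore assume
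$\tau\le cL^{-3}$ for a small universal $c$. Then $b,\omega<1$, so
$1=n\max_i\|\Sigma_i\|_{\max}\le nb^2$ and $n\ge\tau^{-14}$.

\step{1}{blocking}
Let $\tilde X_i$ have the law of $X_i$, with the $\tilde X_i$ independent of
each other and of the data. Split $[n]$ into $m=\lceil\tau^{-4}\rceil$
consecutive blocks of at most $2n\tau^4$ indices. Let $Y_l$, $\tilde Y_l$ and
$W_l$ be the sums over block $l$ of $X_i$, $\tilde X_i$ and
$\|V_i-\Sigma_i\|_\cI$ respectively. Let $\cG_l$ be generated by the $X_i$ in
the first $l$ blocks, and set $h=3L\tau^2$.

On block $l$ we have $\sum_i\|V_i\|_{\max}\le2\tau^4+W_l$. Using $x_+\le e^x$
and \eqref{eq:exp} with $\lambda=\tau^{-2}$,
\[
  \E(\|Y_l\|_\infty-h)_+\le\tau^{-2}\E[W_l]+2de^{2-3L}\tau^2
  \le\tau^{-2}\E[W_l]+\tau^2/n.
\]
The same bound holds for $\tilde Y_l$ without $W_l$. Since $\omega\le\tau^6$,
\begin{equation}\label{eq:tail}
  \sum_{l=1}^m\E\big[(\|Y_l\|_\infty-h)_++(\|\tilde Y_l\|_\infty-h)_+\big]
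  \lesssim\tau^2.
\end{equation}
We will use Lemma~\ref{lem:convex} with $\epsilon=\tau^5$. As $b\le\tau^7$, we
have $\gamma\le C_1L^2\tau^2\le1/4$ and $\kappa-1\lesssim L^2\tau^2$.

\step{2}{modifying the test function}
Fix a smooth compactly supported $\psi_0$ equal to $u-\log(1+u)$ on
$[-1/2,1/2]$, and put $\psi(u)=\tau\psi_0(u/\tau)$. Then
\[
  |\psi(u)|\lesssim u^2/\tau,\qquad|\psi'(u)|\lesssim1\wedge(|u|/\tau),\qquad
  |\psi''|\lesssim\tau^{-1},\qquad|\psi'''|\lesssim\tau^{-2}.
\]
For $e\in\{0,\pm e_1,\dots,\pm e_d\}$, let
$\mu_e=\sum_l\E[\psi(e^\T\tilde Y_l)]$. Given $\Phi\in\cC$, use \eqref{eq:min}
to define
\[
  H(x_1,\dots,x_m)=\max_a\bigg\{-\tau\log\sum_{e\in\cE_a}
  \exp\bigg(\frac{\mu_e-t_{ae}+\sum_l\{e^\T x_l-\psi(e^\T x_l)\}}{\tau}\bigg)
  \bigg\}.
\]
Then $|H(x_1,\dots,x_m)-\Phi(\sum_lx_l)|\le\tau L+\Lambda(x)$, where
$\Lambda(x)=\max_e|\sum_l\psi(e^\T x_l)-\mu_e|$. We claim that
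\begin{equation}\label{eq:Lambda}
  \E[\Lambda(Y)]+\E[\Lambda(\kappa\tilde Y)]\lesssim L^4\tau.
\end{equation}

Within block $l$, replace $X_i$ by $\tilde X_i$ one at a time, starting from
the last index, and expand $\psi$ to second order. Conditional third absolute
moments of $e^\T X_i$ are at most $b\|V_i\|_{\max}$, and similarly for
$\tilde X_i$. So, uniformly in $e$,
\[
  \big|\E[\psi(e^\T Y_l)\mid\cG_{l-1}]-\E[\psi(e^\T\tilde Y_l)]\big|
  \lesssim\frac{\E[W_l\mid\cG_{l-1}]}{\tau}
  +\frac{b\,(\tau^4+\E[W_l\mid\cG_{l-1}])}{\tau^2}.
\]
Summed over $l$, the right side has expectation at most
$C(\omega/\tau+b/\tau^2)\lesssim\tau^5$.

It remains to control the martingale with differences
$\psi(e^\T Y_l)-\E[\psi(e^\T Y_l)\mid\cG_{l-1}]$. Clipping $e^\T Y_l$ to
$[-h,h]$ changes its expected maximum over $e$ by $O(\tau^2)$, by
\eqref{eq:tail}. After clipping, the differences are $O(h^2/\tau)$, so Azuma's
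inequality bounds the expected maximum by
$C\sqrt{mL}\,h^2/\tau\lesssim L^{5/2}\tau$. Hence
$\E[\Lambda(Y)]\lesssim L^{5/2}\tau$, and likewise
$\E[\Lambda(\tilde Y)]\lesssim L^{5/2}\tau$. Finally, considering $|u|\le2h$
and $|u|>2h$ separately,
\[
  |\psi(\kappa u)-\psi(u)|\lesssim(\kappa-1)h^2/\tau+(|u|-h)_+.
\]
As $m(\kappa-1)h^2/\tau\lesssim L^4\tau$, this and \eqref{eq:tail} prove
\eqref{eq:Lambda}.

\step{3}{replacing one block}
Fix all arguments of $H$ except $x=x_l$. On the cube $\|x\|_\infty\le2h$, where
$2h\le\tau/2$, we have $\exp[\{e^\T x-\psi(e^\T x)\}/\tau]=1+e^\T x/\tau$. On
this cube, therefore,
\[
  H=\max_a\big\{c_a'-\tau\log(1+\vartheta_a^\T x/\tau)\big\}
\]
for some $c_a'\in\R$ and some $\vartheta_a$ in the convex hull of $\cE_a$. The
function $u\mapsto-\tau\log(1+u/\tau)$ is convex on $[-\tau/2,\tau/2]$, with
slopes in $[-2,0]$. So on the cube, $H$ is a supremum of affine functions with
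gradients $-\alpha\vartheta_a$, where $\alpha\in[0,2]$.

Round $\alpha$ down to a multiple of $1/n$, and then round each coordinate of
the gradient toward zero to a multiple of $1/(nd)$. This moves each gradient by
at most $2/n$ in $\ell_1$-norm, and leaves at most
$\min\{N(2n+1),(4nd+1)^d\}\le e^{3kL}$ distinct gradients. Keeping the supremum
of the intercepts for each, we obtain a function $\Psi$ such that
Lemma~\ref{lem:convex} applies to $\Psi/2$. Both $H$ and $\Psi$ are
$C$-Lipschitz in $x$ for $\|\cdot\|_\infty$, so on all of $\R^d$,
\[
  |H-\Psi|\lesssim\tau/n+(\|x\|_\infty-2h)_+.
\]

\step{4}{conclusion}
Apply Part~3 with the other arguments equal to $Y_1,\dots,Y_{l-1}$ and
$\kappa\tilde Y_{l+1},\dots,\kappa\tilde Y_m$, and use Lemma~\ref{lem:convex}
conditionally on $\cG_{l-1}$ and $\tilde Y_{l+1},\dots,\tilde Y_m$. Note that
$(\kappa\|x\|_\infty-2h)_+\le2(\|x\|_\infty-h)_+$. Summing over $l$ and using
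\eqref{eq:tail},
\[
  \E[H(Y)]-\E[H(\kappa\tilde Y)]\lesssim
  m\epsilon L^2+\frac{L\omega}{\epsilon}+\frac{m\tau}{n}+\tau^2
  \lesssim L^2\tau.
\]
With \eqref{eq:Lambda}, this gives $D(S,\sum_i\tilde X_i)\lesssim L^4\tau$. By
Theorem~\ref{thm:ind},
$D(\sum_i\tilde X_i,T)\lesssim L^2\sqrt b+L^4b\lesssim L^4\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
For (i), take a finitely valued $S'$ with $\E\|S-S'\|_\infty\le\rho$, and apply
Lemma~\ref{lem:dual} to $\hat R=\{x:x_{\hat J}=S'_{\hat J}\}$. For (ii), let
$\hat R$ be the first rectangle of the union which contains $S$, or $\R^d$ if
there is none. Then use Lemma~\ref{lem:dual} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mix}]
Constants here depend on $C_\alpha$. We use the covariance inequality: if
$|Y|\le1$ and $Y$ depends only on observations at least $r$ steps after those
generating $\cG$, then $\E|\E[Y\mid\cG]-\E[Y]|\le4\alpha(r)$.

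Let $g=\lceil4C_\alpha L\rceil$, so $\alpha(g)\le(3nd)^{-4}$, and let
$p=g\lceil(n/s)^{1/9}\rceil$. Split $[n]$ into $n'=\lceil n/p\rceil$ blocks of
length $p$, the last possibly shorter, and discard the first $g$ indices of
each. Let $\cH_l$ be generated by the first $l$ blocks. Let $X_l$ be the sum of
$n^{-1/2}(\xi_i-\E[\xi_i\mid\cH_{l-1}])$ over the retained indices of block $l$,
and put $U=S-\sum_lX_l$. We may take
$b=2p\sqrt{s/n}\lesssim L(s/n)^{7/18}$. The covariance inequality, applied
entrywise, gives $n'\max_l\|\Var[X_l]\|_{\max}\lesssim1$ and
$\omega\lesssim nd^3\alpha(g)\le1/n$. Hence $v\lesssim L$.

Sort the discarded indices into at most $g$ classes by their position within a
block. Indices in a class are at least $g$ apart. Centering each term given its
predecessors in the class yields a martingale with at most $n'$ increments,
each bounded by $2/\sqrt n$ in $\ell_\infty$-norm. Each conditional mean
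subtracted here or in $X_l$ satisfies
$\E\|\E[\xi_i\mid\cG]\|_\infty^2\le4d\alpha(g)$. By Azuma's inequality,
\[
  (\E\|U\|_\infty^2)^{1/2}\lesssim g\sqrt{Ln'/n}+\sqrt{nd\alpha(g)}
  \lesssim L^{3/2}(s/n)^{1/18}.
\]
Let $(T',T'')$ be a centered Gaussian pair with the covariance of
$(\sum_lX_l,U)$. Theorem~\ref{thm:mart} gives
$D(S,T')\lesssim L^5(s/n)^{1/18}$. Finally, $T'+T''\sim\cN(0,\Var[S])$ and
$\E\|T''\|_\infty\lesssim L^2(s/n)^{1/18}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euc}]
Constants here depend on $B$. Take $\cJ=\{[d]\}$, $k=s$ and $b=B\sqrt{s/n}$.
Approximate $S$ by a finitely valued vector and apply Lemma~\ref{lem:dual} with
the Euclidean norm. It then suffices to show
$\E[\Phi(S)]-\E[\Phi(T)]\lesssim L^7\sqrt s\,b$ for $\Phi$ as in
Lemma~\ref{lem:infl}. Such a $\Phi$ is $1$-Lipschitz for $\|\cdot\|_\cI$.

We replace the summands by independent Gaussian vectors with the same
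variances, one block at a time. Replacing the first $s\wedge n$ summands costs
at most $C\sqrt s\sqrt{sL/n}$, by the Lipschitz property and Hoeffding's
maximal inequality. The remaining $O(L)$ blocks are
$(s2^r,s2^{r+1}\wedge n]$ for $r\ge0$.

When we reach block $r$, the Gaussian vectors already in place have total
variance at least $\sigma^2I_d$, where $\sigma^2=s2^r/(Bn)\gtrsim b^2$. Let
$f(x)$ be the expectation of $\Phi$ at $x$ plus all summands outside this block.
By Lemma~\ref{lem:infl},
$|\langle\Delta,\nabla^2f\rangle|\lesssim\sqrt{sL}\,\|\Delta\|_\Theta/\sigma$
everywhere.

Use the notation of Lemma~\ref{lem:interp} for the summands in this block, and
put $v_t^2=t\sigma^2+L^4b^2$. Since $\|\E A_t\|_2\lesssim t\sigma^2$,
Lemma~\ref{lem:rip} gives $\E\|A_t\|_\Theta\lesssim v_t^2$. Now
$\|\Delta\|_\Theta\le\zeta(\Delta,\eta A)+\eta\|A\|_\Theta$, so the same lemma
with $\eta=L^2b/v_t$ gives
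\[
  \E\|\Delta_t\|_\Theta\lesssim L^2bv_t,\qquad
  \E\|A_1-\E A_1\|_\Theta\lesssim L^2bv_1.
\]
By \eqref{eq:interp} and \eqref{eq:gauss}, replacing the block costs at most a
constant multiple of
\[
  b+\frac{\sqrt{sL}\,L^2b}{\sigma}
  \Big(v_1+\int_{1/n}^1\frac{v_t}{t}\dd t\Big)
  \lesssim b+\frac{\sqrt{sL}\,L^2b}{\sigma}(\sigma+L^3b)
  \lesssim L^6\sqrt s\,b.
\]
Summing over the blocks completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
Let $r\in(s/2,s]$ be a power of two, let $J=[r]$, and let $H$ be an $r\times r$
Hadamard matrix. Let $\sqrt n\,(X_i)_J$ be uniform on the rows of $H$ and their
negatives, and let the other entries of $\sqrt nX_i$ be independent signs. Then
$n\Var[X_i]=I_d$. The matrix $O=H/\sqrt r$ is orthogonal,
$OS_J\in\sqrt{r/n}\,\Z^r$ and $OT_J\sim\cN(0,I_r)$. With $g\sim\cN(0,1)$,
\[
  \E\|S_J-T_J\|_2\ge r^{-1/2}\E\|OS_J-OT_J\|_1
  \ge\sqrt r\,\E\min_{z\in\Z}\big|g-z\sqrt{r/n}\big|
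  \gtrsim\sqrt s\min\{1,\sqrt{s/n}\}.
\]
If $s=n$, then $S_J$ takes at most $\binom{2r+n-1}{n}\le8^n$ values, and we take
$\hat R=\{x:x_J=S_J\}$.
\end{proof}

\subsection{Optimized statistics and applications to regression}

\begin{proof}[Proof of Proposition~\ref{pro:opt}]
Take $T$ from Corollary~\ref{cor:simple}(i), and let
$\delta=\|S_{\hat J}-T_{\hat J}\|_\infty$. Then
\[
  M(T)\ge\chi_{\hat J}(T_{\hat J})\ge M(S)-\delta,\qquad\E[\delta]\le3\rho.
\]
The same argument with the two laws exchanged gives
$\E[M(T)]\le\E[M(S)]+3\rho$. Thus
$\E[M(T)-\chi_{\hat J}(T_{\hat J})]\le6\rho$ and
$\E|M(T)-M(S)|\le\E[M(T)-M(S)]+2\E[\delta]\le9\rho$. Conditionally on the data,
this argument also bounds the Wasserstein distance by
$9\{D(S,\hat T)\vee D(\hat T,S)\}$, with $S$ having its marginal law. By
Theorem~\ref{thm:ind} and the triangle inequality, this has expectation at most
$18\rho$.
\end{proof}

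\begin{proof}[Proof of Proposition~\ref{pro:lasso}]
By the subgradient conditions, $\hat\beta$ minimizes \eqref{eq:lasso} with $S$
replaced by $x$ if and only if $x$ lies in the rectangle
$R^*=z+\lambda\,\partial\|\hat\beta\|_1$, where $z=G\hat\beta-\mu$. The
subdifferential depends only on the sign pattern of $\hat\beta$, which takes at
most $(2d+1)^{s_0}$ values on $A$. Given the pattern, $z$ lies in an affine
subspace of dimension at most $s_0$, and $\|z\|_\infty\le(n+1)\lambda$ on $A$.
By a volume argument, this set has an $\ell_\infty$-net of radius $\lambda/n$
with at most $(5n^2)^{s_0}$ points.

On $A$, let $\hat R$ be $R^*$ with $z$ replaced by a nearest net point, and
otherwise let $\hat R=\R^d$. This takes at most
$1+(15dn^2)^{s_0}\le e^{3s_0L}$ values, and $\|S-\hat R\|_\infty\le\lambda/n$.
Take $T$ from \eqref{eq:coupling}. On $A$, let $T+\Xi$ be the coordinatewise
projection of $T$ onto $R^*$, and otherwise let $\Xi=0$. Then
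$\|\Xi\|_\infty\le\|T-\hat R\|_\infty+\lambda/n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:tree}]
Take $k=d$ and $X_{iA}=\varepsilon_i\I\{w_i\in A\}/\sqrt{n_A}$, so that
$v\le\sigma$. Each design point lies in exactly one cell of each partition, so
$\|X_i\|_\cI\le|\varepsilon_i|/\sqrt\ell$ and
$b\le\bar\varepsilon/\sqrt\ell$. Apply Theorem~\ref{thm:ind} and
Corollary~\ref{cor:simple}(i).
\end{proof}

\end{document}
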